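\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=154mm,hcentering,top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}
\title[Optimal play in card guessing]{Optimal play in card guessing with partial feedback: asymptotic solution of the Diaconis--Graham game for a deck of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A shuffled deck with $m$ copies of each of $n$ labels is guessed card by card, with yes/no feedback. Diaconis and Graham solved this game for $m=1$ in 1981 and asked about $m=2$. We solve the case $m=2$ as $n\to\infty$. The maximum and minimum expected scores converge to constants given by explicit integrals,
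\[
 P^+_{2,n}\longrightarrow\Lambda_2^+\approx2.9923,\qquad
 P^-_{2,n}\longrightarrow\Lambda_2^-\approx1.3935.
\]
Each limit is attained by a threshold rule that never returns to an abandoned label. The maximizing rule is essentially unique, and the greedy strategy loses a positive amount in the limit. We also prove that both extrema converge for every fixed $m$, with error $O_m((\log n)^3/n)$. This answers a question of Luo. The proofs compare the deck with a game in which the labels are independent, and bound all strategies in that game by a potential that is a sum over labels.
\end{abstract}
\maketitle

\section{Introduction}
A deck containing $m$ copies of each of $n$ labels is shuffled and dealt face down. Before each card is discarded, a player names a label and hears only ``yes'' or ``no''. What is the best way to play, and how many correct guesses does it earn? We write $P^+_{m,n}$ for the largest expected score and $P^-_{m,n}$ for the smallest.

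For distinct cards, Diaconis and Graham~\cite[Theorems~5 and~6]{DG} found both optimal strategies and showed that $P^+_{1,n}\to e-1$ and $P^-_{1,n}\to1-e^{-1}$. Repeated cards are much harder. The conditional law of the next card is a ratio of permanents~\cite{CDGM}, and naming a most likely label is not always optimal. Diaconis and Graham singled out the deck of $n$ pairs, and asked whether its optimal score is bounded and whether a simple strategy does well; see~\cite[Section~1]{DGS}.

Boundedness was proved about forty years later by Diaconis, Graham, He, and Spiro~\cite{DGHS}. The value has remained unknown. The strategies of Diaconis, Graham, and Spiro~\cite[Theorem~2]{DGS} and the recent upper bound of Luo~\cite[Theorem~1.2]{Luo} give
\[
 2.91\le\liminf_{n\to\infty}P^+_{2,n}\le\limsup_{n\to\infty}P^+_{2,n}\le2(e-1)\approx3.437.
\]
Luo~\cite[Question~5.1]{Luo} asked whether $P^+_{m,n}$ converges for each fixed $m$, and what the limit is, in particular for $m=2$. We prove convergence for every $m$. For $m=2$ we determine both limits and the strategies that attain them.

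\subsection{Main results}
Put $\eps_n=(\log n)^3/n$. At any moment of the game, let $T$ be the fraction of the deck still to be dealt. The \emph{state} of a label is $(r,\ell)$, where $r$ is the number of its copies not yet guessed correctly, and
\[
 \ell=1-\frac{\text{number of times the label has been guessed}}{mn}.
\]
Thus $T\le\ell\le1$. A label is \emph{new} if it has never been guessed.

The maximum for pairs is described by the unique continuous solution $v$ on $[0,1]$ of
\begin{equation}\label{eq:v}
 v(T)=2I(T)-2\int_0^T\min\{I(s),(1-T+s)v(s)\}\,ds,
 \qquad I(T)=\int_0^T(1+v(s))\,ds.
\end{equation}
Set $\theta=I/v$ on $(0,1]$. The \emph{threshold strategy} is the following rule.
\begin{quote}
Repeat the previous guess if its label has $r=2$, or if it has $r=1$ and $\ell<\theta(T)$. Otherwise guess a new label. If no new label exists, repeat the previous guess.
\end{quote}

\begin{theorem}[Maximum expectation for pairs]\label{thm:max}
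We have
\[
 P^+_{2,n}=\Lambda_2^++O(\eps_n),\qquad \Lambda_2^+=v(1)\approx2.9923,
\]
and the threshold strategy has expected score $\Lambda_2^++O(\eps_n)$. With $\psi(x)=e^x\sin x$,
\begin{equation}\label{eq:explicit}
 v(T)=e^T(\cos T+\sin T)-1+2\int_0^1v(s)\,\psi\bigl((\theta(s)-s-1+T)^+\bigr)\,ds,
\end{equation}
and the integrand vanishes unless $s<\min\{2T-1,3/4\}$.
\end{theorem}

Formula~\eqref{eq:explicit} gives $v$ in finitely many steps. On $[0,1/2]$ the integral is zero. One substitution then gives $v$ on $[1/2,3/4]$, and a second gives $v(1)$. Decimal values in this paper come from quadrature of such formulas. Appendix~\ref{app:numerics} proves that $\Lambda_2^+<3$, although the values of $P^+_{2,n}$ computed in~\cite{DGS} for $3\le n\le10$ all exceed $3$.

Every nearly optimal strategy must follow the same rule. Fix $\delta>0$. Call a round \emph{$\delta$-irregular} if, at its start, $T\ge\delta$ and one of the following holds:
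\begin{enumerate}
\item[(i)] the guessed label has $r=0$, or has $r=1$ and $\ell\ge\theta(T)+\delta$;
\item[(ii)] some other label has $r=1$ and $\ell\le\theta(T)-\delta$;
\item[(iii)] the other labels with $r=2$ have together been guessed at least $2\delta n$ times.
\end{enumerate}
Let $R_\delta$ be the number of such rounds, and let $S$ be the score.

\begin{theorem}[Uniqueness of the maximizing rule]\label{thm:rigid}
Let $m=2$. For every $\delta>0$ there is $c_\delta>0$ such that, for all large $n$ and uniformly over strategies,
\[
 \E S\le\Lambda_2^+-c_\delta\frac{\E R_\delta}{n}+O(\eps_n).
\]
In particular, there is $c>0$ such that, for all large $n$, any strategy that always names a most likely label has $\E S\le\Lambda_2^+-c$.
\end{theorem}

For the minimum, put
\begin{equation}\label{eq:min-def}
\begin{gathered}
 u_0(s)=s+\frac{1-e^{-2s}}2,\qquad
 \Gamma(c)=\max_{s\ge0}\{s-(c+s)u_0(s)\},\\
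 \beta(T)=\frac12-\frac{T}{1+e^{-2T}}.
\end{gathered}
\end{equation}
The \emph{holding strategy} is the following rule.
\begin{quote}
Repeat the previous guess if its label has been guessed only once, if it has $r=0$, or if it has $r=1$ and $\ell>\beta(T)$. Otherwise guess a new label.
\end{quote}
Every abandoned label has been guessed at least twice, so $n$ labels suffice.

\begin{theorem}[Minimum expectation for pairs]\label{thm:min}
We have $P^-_{2,n}=\Lambda_2^-+O(\eps_n)$, where
\[
 \Lambda_2^-=\frac{3-e^{-2}}2-2\int_0^{1/2}e^{-2c}\,\Gamma(c)\,dc\approx1.3935.
\]
The holding strategy has expected score $\Lambda_2^-+O(\eps_n)$.
\end{theorem}

\begin{theorem}[Convergence for every multiplicity]\label{thm:limit}
For every $m\ge1$ there are constants $\Lambda_m^+$, $\Lambda_m^-$ and $C_m$ such that
\[
 |P^\pm_{m,n}-\Lambda_m^\pm|\le C_m\eps_n\qquad(n\ge2).
\]
\end{theorem}

For $m\ge3$ we identify $\Lambda_m^\pm$ as the values of a game with independent labels, but we do not obtain formulas for them.

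\subsection{Relation to earlier estimates and strategies}
The estimates $P^+_{m,n}\le m+o(m)$ of~\cite{DGHS}, $P^+_{m,n}\le m+500\sqrt m$ of Nie~\cite{Nie}, and $P^-_{m,n}\ge m-3m^{3/4}$ of~\cite{Luo} hold when $n$ is large enough in terms of $m$. They are aimed at large multiplicities and say little about pairs.

Several strategies for pairs have been evaluated. Clifton, Deb, Huang, Spiro, and Yoo~\cite{CDHSY} showed that changing label after every success earns $e(\cos1+\sin1)-1\approx2.756$ in the limit. This is the first term of~\eqref{eq:explicit}. The bound $2.91$ in~\cite{DGS} comes from comparing the time of the \emph{first} success with a threshold, and the threshold strategy makes a comparison of that kind for every label. For the minimum,~\cite[Theorem~3]{DGS} places all limit points between $1-e^{-2}$ and $(3-e^{-2})/2$. The upper bound is the value of their avoiding strategy, which holds the first successful label forever. The holding strategy differs in releasing that label near the end of the deck.

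The persistence conjecture says that it is optimal to repeat an incorrect guess; see~\cite{CDGM} and~\cite[Section~1]{DGHS}. The threshold strategy always does so. Theorems~\ref{thm:max} and~\ref{thm:rigid} therefore give an asymptotic form of the conjecture for pairs. They do not settle it for a fixed finite deck.

\subsection{Ideas of the proofs}
Give the cards independent uniform arrival times in $[0,1]$. A player who sees the clock and her own successes then faces independent labels. The conditional probability estimates of~\cite{DGHS,Luo} show that this game is within $O(\eps_n)$ of the card game. Nie~\cite{Nie} used a related one-sided coupling with sampling without replacement.

The independent game is still a finite-horizon bandit problem with unboundedly many arms. We first solve it under the restriction that an abandoned label is never resumed, which gives~\eqref{eq:v}. We then assign to each label the \emph{surplus} it would earn over a new label in the restricted game. If every surplus decreases while its label waits, then $v$ plus the sum of the surpluses bounds the unrestricted game. This is a Lagrangian relaxation in the sense of Whittle~\cite{Whittle}, with the time-dependent price $v'(T)$; see~\cite{GGY,ZF} for finite-horizon relaxations. Those papers obtain asymptotic tightness when many arms are played at once. Here one arm is played, and the bound is tight because each label occupies a single interval of time. The main work is to prove that the surpluses are monotone.

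Section~\ref{sec:model} defines the two games and derives an identity for the expected score. Section~\ref{sec:limit} compares the games and proves Theorem~\ref{thm:limit}. Sections~\ref{sec:max} and~\ref{sec:min} treat the maximum and the minimum for pairs. Section~\ref{sec:questions} lists open questions, and the appendix bounds the constant $\Lambda_2^+$.

\section{Model and strategies}\label{sec:model}
\subsection{The deck game and the slot game}
Put $N=mn$. In the \emph{deck game}, $(X_1,\dots,X_N)$ is a uniformly random word with $m$ copies of each label in $[n]$. In round $t$ the player chooses $G_t\in[n]$ as a function of $Y_1,\dots,Y_{t-1}$ and observes $Y_t=\ind\{X_t=G_t\}$. The score is $S=\sum_tY_t$. A randomized strategy is a mixture of deterministic ones, so bounds on expectations need only be proved for deterministic strategies.

In the \emph{$K$-slot game}, $\Xi_1,\Xi_2,\dots$ are independent sets, each consisting of $m$ independent uniform points of $[0,1]$. The interval is cut into $K$ equal slots. During slot $t$ the player \emph{watches} a label $G_t\ge1$, chosen as a function of $Y_1,\dots,Y_{t-1}$. The points of $\Xi_{G_t}$ in this slot are \emph{hits}, and $Y_t$ is their number. Again $S=\sum_tY_t$. Let $B_K^+$ and $B_K^-$ be the largest and smallest expected scores. By numbering labels in order of first use, we may assume that a strategy uses only labels in $[K]$.

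Given the past, the points of $\Xi_i$ that have not been hit are independent and uniform on the part of $[0,1]$ where $i$ has not been watched. Suppose that $G_t$ has $r$ such points and has been watched in $a$ earlier slots. Then $Y_t$ has conditional law $\Bin(r,1/(K-a))$, with mean
\[
 q_t=\frac r{K-a}.
\]

\begin{lemma}\label{lem:simulate}
For every $K$, a slot strategy that uses only labels in $[n]$ has the same expected score as some randomized strategy in the deck game.
\end{lemma}
\begin{proof}
Sort the points of $\Xi_1\cup\dots\cup\Xi_n$. Their labels form a uniform word, independent of the sorted positions. The deck player can therefore generate the sorted positions herself and attach them to the cards. For each card whose position lies in slot $t$, she guesses $G_t$. Her feedback on these cards determines their number of hits, so she can compute $G_{t+1}$. The two scores coincide.
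\end{proof}

\subsection{An identity for the expected score}
We analyze the slot game in continuous time, revealing hits in the order in which they occur. Let $T$ be the time remaining and $G$ the label being watched. Label $i$ has state $(r_i,\ell_i)$, where $r_i$ counts its points not yet hit and $1-\ell_i$ is the time for which it has been watched. The watched label is hit at rate $r_G/\ell_G$. As $T$ decreases, $\ell_G-T$ stays constant, and so does $\ell_i$ for $i\ne G$.

Let $U_0,\dots,U_m$ be bounded, locally Lipschitz functions on $\{(\ell,T):0\le T\le\ell\le1,\ \ell>0\}$. Assume that they vanish at $T=0$ and that $U_0$ does not depend on $\ell$. Define $V(T)=U_m(1,T)$ and
\begin{equation}\label{eq:HZ}
 D_r=U_r-V,\qquad Z_r=\partial_TD_r,\qquad
 H_r=(\partial_\ell+\partial_T)U_r-\frac r\ell\,(1+U_{r-1}-U_r).
\end{equation}
Here $\partial_\ell+\partial_T$ is the derivative along a line $\ell-T=\text{const}$, and the last term is absent when $r=0$. We think of $D_r$ as the surplus of a label, $H_r$ as the rate of loss from watching it, and $Z_r$ as the rate of loss from leaving it idle.

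\begin{lemma}\label{lem:identity}
Suppose that the functions $H_r$ and $Z_r$ are all nonnegative, or all nonpositive, wherever they are defined. Then every strategy in every slot game satisfies
\begin{equation}\label{eq:identity}
 V(1)-\E S=\E\int_0^1\Bigl(H_{r_G}(\ell_G,T)+\sum_{i\ne G}Z_{r_i}(\ell_i,T)\Bigr)\,dT.
\end{equation}
\end{lemma}
\begin{proof}
Consider the process
\[
 \Phi=(\text{score so far})+V(T)+\sum_iD_{r_i}(\ell_i,T).
\]
New labels contribute zero, so the sum has at most $K$ nonzero terms and $\Phi$ starts at $V(1)$. A change of the watched label does not affect $\Phi$. Since $V+D_{r_G}=U_{r_G}$, between hits $\Phi$ is absolutely continuous and decreases at rate
\[
 (\partial_\ell+\partial_T)U_{r_G}+\sum_{i\ne G}Z_{r_i}.
\]
At a hit it jumps by $1+U_{r_G-1}-U_{r_G}$. All rates are bounded while $T\ge\eta>0$. Compensating the jumps gives~\eqref{eq:identity} with the integral restricted to $[\eta,1]$ and with $S$ replaced by the value of $\Phi$ at $T=\eta$.

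Now let $\eta\to0$. If $\ell_i$ stays away from $0$, then $D_{r_i}(\ell_i,\eta)\to0$. Otherwise $i$ is watched throughout, so almost surely $r_i=0$ eventually, and the same conclusion holds. Thus $\Phi\to S$ boundedly. The right side converges by monotone convergence.
\end{proof}

\section{Convergence at fixed multiplicity}\label{sec:limit}
We prove Theorem~\ref{thm:limit}. We first bound the score and the hit rate in the slot game. We then couple the two games, and finally show that a slot strategy gains little from having more than $n$ labels. In this section constants may depend on $m$. We take $n$ large and put $k=m+\lceil\log n\rceil$.

\subsection{Preliminary estimates}
The next lemma combines the upper bound of~\cite[Lemma~3.1]{DGHS} with the lower bound of~\cite[Lemma~4.1]{Luo}. We include Luo's switching argument, which gives both.

\begin{lemma}\label{lem:switch}
Fix a history in the deck game with $s$ successes and $L\ge1$ cards remaining. Suppose that label $i$ has $r$ copies not yet found and has been guessed $a$ times, $f$ of them incorrectly. Let $p$ be the conditional probability that the next card is $i$, and put $q=r/(N-a)$. Then
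\[
 p\le\frac r{N-s-f},\qquad |p-q|\le q\,\frac{\max\{m,s\}}L.
\]
\end{lemma}
\begin{proof}
Delete the successful positions. The remaining word is uniform among words with the remaining multiplicities that avoid, at each failed position, the label guessed there. Label $i$ is allowed at $M=N-s-f$ positions, and $L\le M\le N-a\le M+s$.

Let $z$ be the next position, and let $x$ be a failed position that forbids $j\ne i$. Exchanging the cards at $x$ and $z$ shows that $p=\Pp(X_x=i,\,X_z\ne j)$. The $L$ future positions are exchangeable given $X_x=i$, and at most $m$ of them contain $j$. Hence
\[
 (1-m/L)\,\Pp(X_x=i)\le p\le\Pp(X_x=i).
\]
This also holds for future positions $x$. Summing over the $M$ allowed positions gives $(1-m/L)r/M\le p\le r/M$. Finally, $p\ge0$ and $q\le r/M\le(1+s/L)q$.
\end{proof}

As in~\cite{DGHS,Nie}, we treat separately a label that has been guessed very often.

\begin{lemma}\label{lem:tail}
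Let $K\ge4$. Every strategy in the $K$-slot game satisfies
\[
 \E q_t\le\frac{6m}K\quad(1\le t\le K),\qquad
 \Pp(S\ge m+j)\le\frac{(4m)^j}{j!}\quad(j\ge1).
\]
The second bound also holds in the deck game when $m+j\le N/2$.
\end{lemma}
\begin{proof}
Let $a_i$ count the slots in which $i$ has been watched, and call $i$ heavy once $a_i>K/2$. At most one label ever becomes heavy. If $G_t$ is not heavy, then $q_t\le2m/K$. The ratio $r_i/(K-a_i)$, evaluated at the starts of the slots, is a martingale: it is the conditional expected number of points of $\Xi_i$ in the last slot. When $i$ becomes heavy, this ratio is at most $m/(K/2-1)\le4m/K$. The first bound follows. The heavy label gives at most $m$ hits. The number of other hits is stochastically dominated by $\Bin(mK,2/K)$, which gives the second bound.

In the deck game, call a label heavy if $f>(N-s)/2$, in the notation of Lemma~\ref{lem:switch}. A heavy label stays heavy, and two labels cannot be heavy together. Guesses of a heavy label thus give at most $m$ successes. While $s\le N/2$, any other guess succeeds with conditional probability at most $4m/N$. If $S\ge m+j$, at least $j$ of the first $m+j$ successes are of this second kind. The probability of that is at most $\binom Nj(4m/N)^j$.
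\end{proof}

\subsection{Coupling the two games}
\begin{lemma}\label{lem:couple}
Let $N\le K\le2N$, and let $Y=(Y_1,\dots,Y_K)$ be the feedback of a deterministic $K$-slot strategy. Let $Y'$ be the feedback of another $K$-slot strategy, or of a deck strategy if $K=N$. Suppose that, after every common history of length $t-1$ with score at most $k$, the conditional laws of $Y_t$ and $Y'_t$ are within total variation distance $O(kq_t/(K-t+1))$. Then there is a coupling with
\[
 \Pp(Y\ne Y')=O\bigl((\log n)^2/n\bigr),
\]
and the expected scores differ by $O(\eps_n)$.
\end{lemma}
\begin{proof}
Couple the next terms maximally as long as the histories agree. By Lemma~\ref{lem:tail}, each score exceeds $k$ with probability $O(n^{-3})$, and
\[
 \Pp(Y\ne Y')\le O(n^{-3})+O(k)\sum_{t=1}^K\frac{\E q_t}{K-t+1}=O\Bigl(\frac{k\log n}n\Bigr).
\]
Both scores are at most $mK$. Their expectations therefore differ by at most $k\,\Pp(Y\ne Y')+O(n^{-2})$.
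\end{proof}

A deterministic $N$-slot strategy with labels in $[n]$ defines a deck strategy by restriction to histories of zeros and ones. Every deterministic deck strategy arises in this way.

\begin{lemma}\label{lem:transfer}
The conclusions of Lemma~\ref{lem:couple} hold for such a slot strategy and its restriction.
\end{lemma}
\begin{proof}
After a common history with score at most $k$, the two laws are $\Bin(r,\pi)$ and $\Bin(1,p)$, where $\pi=1/(N-a)\le1/L$ and $L=N-t+1$. If $\xi\sim\Bin(r,\pi)$, then $\Pp(\xi\ge2)$ and $q_t-\Pp(\xi\ge1)$ both lie between $0$ and $\binom r2\pi^2$. By Lemma~\ref{lem:switch}, the distance between the laws is at most
\[
 r(r-1)\pi^2+|p-q_t|\le2kq_t/L.\qedhere
\]
\end{proof}

\subsection{Reducing the number of labels}
\begin{lemma}\label{lem:labels}
For every deterministic strategy in the $2N$-slot game, there is one that uses only labels in $[n]$ and whose expected score differs by $O(\eps_n)$.
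\end{lemma}
\begin{proof}
Put $K=2N$ and $d=8m$. Call the labels of the given strategy virtual. We serve each of its requests by watching a real label, and pass the result back to it.

A virtual label that has no real label of its own is served by a shared real label. If the shared label is hit, it is assigned permanently to the virtual label being served, and a new shared label is taken. The shared label is also replaced after $d$ uses without a hit. A virtual label that has been requested $d$ times without a hit is permanently assigned a new real label.

After $s$ hits, this procedure has used at most $2K/d+s+1=n/2+s+1$ real labels. This is at most $n$ while $s\le k$. If the labels run out, we watch label $1$ for the remaining slots. Until then, a virtual label and the real label serving it have the same $r$, and their numbers of uses $a,a'$ differ by at most $d$. The two conditional laws are thus within distance
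\[
 r\Bigl|\frac1{K-a}-\frac1{K-a'}\Bigr|\le\frac{d\,q_t}{K-t+1},
\]
and Lemma~\ref{lem:couple} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Define
\begin{equation}\label{eq:Lambda}
 \Lambda_m^+=\sup_KB_K^+,\qquad\Lambda_m^-=\inf_KB_K^-.
\end{equation}
These are finite by Lemma~\ref{lem:tail}. Lemma~\ref{lem:simulate} gives $P^+_{m,n}\ge B_K^+$ for $n\ge K$, and Lemma~\ref{lem:transfer} gives
\[
 P^+_{m,n}\le B^+_{mn}+O(\eps_n)\le\Lambda_m^++O(\eps_n).
\]
Hence $P^+_{m,n}\to\Lambda_m^+$. By Lemmas~\ref{lem:transfer}, \ref{lem:labels} and~\ref{lem:simulate},
\[
 P^+_{m,2n}\le B^+_{2mn}+O(\eps_n)\le P^+_{m,n}+O(\eps_n).
\]
Apply this to $n,2n,4n,\dots$. Since $\sum_{j\ge0}\eps_{2^jn}=O(\eps_n)$, we get $\Lambda_m^+\le P^+_{m,n}+O(\eps_n)$. Reversing the inequalities proves the result for the minimum. Small $n$ are covered by enlarging $C_m$.
\end{proof}

\section{Maximum expectation}\label{sec:max}
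We now take $m=2$ and prove Theorems~\ref{thm:max} and~\ref{thm:rigid}. We first solve~\eqref{eq:v} and show that the threshold $\theta$ is increasing in the range where it is used. From this we deduce the sign conditions of Lemma~\ref{lem:identity}.

\subsection{The game without returns}
Integration by parts gives $\int_0^T(1-T+s)(1+v(s))\,ds=I(T)-\int_0^TI(s)\,ds$. Equation~\eqref{eq:v} is therefore equivalent to
\begin{equation}\label{eq:renewal}
 v(T)=2\int_0^T\Bigl(1-a+\max\{(1-a)v(T-a),\,I(T-a)\}\Bigr)\,da.
\end{equation}
This form explains the equation. A new label is first hit after time $a$ with density $2(1-a)$. The player then either starts again, for a further $v(T-a)$, or waits for the second copy, for a further $I(T-a)/(1-a)$.

Write $v_0(T)=\psi'(T)-1=e^T(\cos T+\sin T)-1$.

\begin{lemma}\label{lem:v}
Equation~\eqref{eq:v} has a unique continuous solution. It is continuously differentiable and satisfies~\eqref{eq:explicit}. On $(0,1]$,
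\[
 v'>2,\qquad \frac12<\theta(T)<\frac{1+T}2,
\]
and $\theta(T)-T$ is strictly decreasing.
\end{lemma}
\begin{proof}
Equation~\eqref{eq:renewal} is a Volterra equation with a Lipschitz nonlinearity. Picard iteration from $0$ converges uniformly to its unique continuous solution. Every iterate is nonnegative and nondecreasing, hence so is $v$, and $v(T)\ge2T-T^2$. Thus $\int_0^TI<TI(T)/2$ for $T>0$, and~\eqref{eq:v} gives $(2-T)I(T)<v(T)<2I(T)$. The bounds on $\theta$ follow because $1/(2-T)\le(1+T)/2$. In particular, $I<v$.

By~\eqref{eq:v}, $v$ is Lipschitz. Differentiation gives
\begin{equation}\label{eq:ode}
 v'=2(1+v-I)+g,\qquad g(T)=2\int_0^1v(s)\,\ind\{\theta(s)-s>1-T\}\,ds.
\end{equation}
The indicator forces $s<2T-1$, by the upper bound on $\theta$. The differentiation is valid whenever $\{s:\theta(s)-s=1-T\}$ is a null set, which excludes at most countably many $T$. Hence, almost everywhere, $v'>2$ and
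\begin{equation}\label{eq:thetaprime}
 \theta'=\frac{1+v-\theta v'}v<1.
\end{equation}
So $\theta(T)-T$ is strictly decreasing, $g$ is continuous, and~\eqref{eq:ode} holds everywhere.

Equation~\eqref{eq:ode} reads $I''-2I'+2I=g$, with $I(0)=0$ and $I'(0)=1$. The function $\psi$ solves the homogeneous equation with the same initial values. Therefore
\begin{equation}\label{eq:w}
 v=v_0+w,\qquad w(T)=\int_0^T\psi'(T-t)g(t)\,dt.
\end{equation}
Substituting the definition of $g$ and integrating first in $t$ gives~\eqref{eq:explicit}.
\end{proof}

\subsection{Monotonicity of the threshold}
\begin{lemma}\label{lem:theta}
We have $\theta(T)<T$ for $T\ge3/4$, and
\begin{equation}\label{eq:key}
 \frac{1+v(T)}{\theta(T)}-v'(T)\ge\frac{T^2}4\qquad(0<T\le3/4).
\end{equation}
In particular, $\theta$ is increasing on $(0,3/4]$.
\end{lemma}
\begin{proof}
Put $\theta_0=\psi/v_0$. Since $(\psi')^2-\psi\psi''=e^{2T}$,
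\begin{equation}\label{eq:base}
 \frac{1+v_0}{\theta_0}-v_0'=\frac{e^T-\cos T-\sin T}{\sin T}\ge T+\frac{T^2}3.
\end{equation}
The inequality holds because the numerator has nonnegative Taylor coefficients and begins with $T^2+T^3/3$.

By~\eqref{eq:w},
\[
 w'(T)=g(T)+\int_0^T\psi''(T-t)g(t)\,dt,\qquad\psi''(x)=2e^x\cos x.
\]
So $w$ is nondecreasing and vanishes on $[0,1/2]$. It follows that $\int_0^Tw\le w(T)/2\le\theta(T)w(T)$. Then
\[
 \theta v_0+\theta w=I=\psi+\int_0^Tw\le\psi+\theta w,
\]
so $\theta\le\theta_0$. Now $\theta_0(3/4)=0.724\ldots<3/4$, and $\theta(T)-T$ is decreasing. This proves the first assertion.

Since $v\ge v_0$ and $\theta\le\theta_0$, inequality~\eqref{eq:base} shows that the left side of~\eqref{eq:key} is at least
\[
 T+\frac{T^2}3-w'(T)\ge\frac53T^2-w'(T)\qquad(0<T\le3/4).
\]
For $T\le1/2$ we have $w'=0$. For $1/2\le T\le3/4$, put $y=2T-1$, so that $y\le1/2$ and $y\le2T/3$. On $[0,1/2]$ the function $v=v_0$ is convex, and $v_0(1/2)=1.237\ldots<5/4$. Thus $v(s)\le5s/2$ there, and $g(t)\le\frac52(2t-1)^2$ for $1/2\le t\le3/4$. As $\psi''<3$ on $[0,1/4]$,
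\[
 w'(T)\le\frac52y^2+\frac54y^3\le\frac{25}8y^2\le\frac{25}{18}T^2.
\]
This proves~\eqref{eq:key}, because $\frac53-\frac{25}{18}>\frac14$. The last assertion follows from~\eqref{eq:thetaprime}.
\end{proof}

\subsection{The surplus of an idle label}
We apply~\eqref{eq:HZ} to
\begin{gather*}
 U_0=v(T),\qquad U_1=\max\{v(T),I(T)/\ell\},\\
 U_2=\frac2{\ell^2}\int_0^T\Bigl(\ell-a+\max\{(\ell-a)v(T-a),\,I(T-a)\}\Bigr)\,da.
\end{gather*}
These functions satisfy the standing assumptions of Lemma~\ref{lem:identity}, and $V=v$ by~\eqref{eq:renewal}. Put
\[
 \kappa(T)=\int_0^T\min\{2v(s),\,2\theta(s)-1\}\,ds,
\]
which is positive for $T>0$.

\begin{lemma}\label{lem:signs}
All $H_r$ and $Z_r$ are nonnegative. More precisely, for $T>0$:
\begin{enumerate}
\item[(a)] $H_0=v'$ and $D_0=0$.
\item[(b)] If $\ell>\theta(T)$, then $v'-2\le H_1\le v'$ and $D_1=0$.
\item[(c)] If $\ell<\theta(T)$, then $H_1=0$ and $Z_1\ge T^2/4$.
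\item[(d)] $H_2=0$ and $Z_2\ge2\kappa(T)(1-\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. In (b), $U_1=v$ and $H_1=v'-1/\ell$, with $\ell>1/2$. In (c), $\ell U_1=I$ and $I'=1+U_0$, which gives $H_1=0$. Moreover $T\le\ell<\theta(T)$, so $T<3/4$ by Lemma~\ref{lem:theta}, and $Z_1=(1+v)/\ell-v'\ge T^2/4$. Thus $D_1(\ell,\cdot)$ is continuous and nonnegative, with positive derivative wherever it is positive. It is therefore nondecreasing.

For (d), write $c=\ell-T$. Then
\[
 \ell^2U_2=2\int_0^T(c+s)\bigl(1+U_1(c+s,s)\bigr)\,ds,
\]
and differentiating at fixed $c$ gives $H_2=0$. Differentiating the definition of $U_2$ at fixed $\ell$ gives $\partial_TU_2=2F(c)/\ell^2$, where
\[
 F(c)=c+\int_0^Th_s(c)\,ds,\qquad
 h_s(c)=\begin{cases}1+v(s),&c+s<\theta(s),\\(c+s)v'(s),&c+s\ge\theta(s).\end{cases}
\]
Now fix $T$, and let $c$ range over $[0,1-T]$ with $\ell=c+T$. At $\ell=1$ we have $\partial_TU_2=v'(T)$. It suffices to show that $F/\ell^2$ decreases in $c$ at rate at least $\kappa(T)$.

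For each $s$, the function $h_s$ is piecewise linear with at most one jump, at $c=\theta(s)-s$. If this point is nonnegative, then $s<3/4$, and~\eqref{eq:key} shows that the jump is downward. Let $E_1$ be the set of $s\in(0,T]$ with $c+s<\theta(s)$, and let $E_2$ be its complement in $(0,T]$. As measures in the variable $c$,
\[
 dF\le f(c)\,dc,\qquad f(c)=1+\int_{E_2}v'(s)\,ds.
\]
Direct substitution gives
\[
 2F-\ell f=\bigl(c-T+2|E_1|\bigr)+\int_{E_1}2v(s)\,ds+\int_{E_2}\bigl(2(c+s)-\ell\bigr)v'(s)\,ds.
\]
Since $\theta>1/2$ and $c+T\le1$, we have $2|E_1|\ge\min\{2T,1-2c\}\ge T-c$. On $E_2$ we have $2(c+s)-\ell\ge2\theta(s)-1>0$, and $v'>1$. Hence $2F-\ell f\ge\kappa(T)$, and
\[
 d(F/\ell^2)\le\frac{\ell f-2F}{\ell^3}\,dc\le-\kappa(T)\,dc.\qedhere
\]
\end{proof}

\subsection{Optimality and uniqueness}
\begin{proof}[Proof of Theorem~\ref{thm:max}]
Formula~\eqref{eq:explicit} and the restriction on $s$ follow from Lemmas~\ref{lem:v} and~\ref{lem:theta}. By Lemmas~\ref{lem:identity} and~\ref{lem:signs}, $B_K^+\le v(1)$ for every $K$. Lemma~\ref{lem:transfer} then gives $P^+_{2,n}\le v(1)+O(\eps_n)$.

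Now run the threshold rule in the $N$-slot game, where new labels never run out. A label is abandoned only when its surplus is zero. The surplus is nonnegative and nondecreasing in $T$, so it stays zero. Idle labels thus contribute nothing to~\eqref{eq:identity}.

At the start of each slot, the watched label has $r=2$, or has $r=1$ and $\ell-T<\theta(T)-T$. The latter inequality persists as $T$ decreases, by Lemma~\ref{lem:v}. Hence $H$ vanishes throughout any slot without a hit. It is at most $\max v'$ in the other slots, and there are at most $S$ of these. Therefore
\[
 \E S\ge v(1)-\frac{\max v'}N\,\E S=v(1)-O(1/n).
\]
The rule needs more than $n$ labels only if $S\ge n$. By Lemma~\ref{lem:tail}, forcing it to stay on the $n$th label changes the expectation by $O(n^{-2})$. The restriction of the resulting slot strategy is the threshold strategy, and Lemma~\ref{lem:transfer} completes the proof.
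\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Consider first a strategy in the $N$-slot game, and define irregular slots by the same three conditions. Let $n$ be large in terms of $\delta$. An irregular slot contains no hit with conditional probability at least $1/2$, since $q_t\le2/(\delta N)$. Suppose that this happens. The function $\theta$ is uniformly continuous on $[\delta/2,1]$, so a label with $r=1$ appearing in (i) or (ii) stays on the same side of the threshold during the slot. By Lemma~\ref{lem:signs}, the integrand of~\eqref{eq:identity} is then at least
\[
 \min_{\delta/2\le T\le1}\ \min\{v'(T)-2,\ T^2/4,\ 2\delta\kappa(T)\}>0
\]
throughout the slot. Thus $\E S\le v(1)-c_\delta\E R_\delta/n$ for some $c_\delta\in(0,1]$. The quantity $R_\delta/n$ is a function of the feedback and is at most $2$. The coupling of Lemma~\ref{lem:transfer} therefore transfers the inequality to the deck game.

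A greedy strategy repeats its first label until the first success. Indeed, after $a\ge1$ failures this label has probability $2/(N-a)>1/n$, and the others are equally likely. With probability tending to $0.6^2-0.55^2>0$, the first success occurs between rounds $0.4N$ and $0.45N$. On this event consider the next $\lfloor N/100\rfloor$ rounds. By Lemma~\ref{lem:switch}, as long as the first label is not guessed again, its probability is at most $1.02/(0.55N)<1.9/N$. A new label exists and has probability at least $(2-o(1))/N$. So the first label is idle in all these rounds, with $r=1$ and $\ell\le0.6$. In these rounds $1/2\le T\le0.6$, and hence $\theta(T)\ge\theta(1/2)>0.63$. They are all $0.03$-irregular, and the first assertion applies.
\end{proof}

Luo~\cite[Section~5.1]{Luo} also asked whether the bound $(e-1)m$ is strict in the limit for each $m\ge2$. His decomposition of the deck, applied to pairs, now answers this.

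\begin{corollary}
For every $m\ge2$, we have $\Lambda_m^+<(e-1)m-0.43\lfloor m/2\rfloor$.
\end{corollary}
\begin{proof}
Following~\cite[Section~3]{Luo}, split the cards into $\lfloor m/2\rfloor$ decks of $n$ pairs and at most one deck of $n$ distinct cards. Condition on the positions occupied by each of these decks and on the order of all but one of them. The remaining deck is uniformly shuffled, and the guesses made at its positions form a strategy with yes/no feedback. Each deck of pairs thus contributes at most $P^+_{2,n}$, and the deck of distinct cards at most $P^+_{1,n}$. Let $n\to\infty$ and use $\Lambda_2^+<3<2(e-1)-0.43$ from Appendix~\ref{app:numerics}.
\end{proof}

\section{Minimum expectation}\label{sec:min}
We prove Theorem~\ref{thm:min} by applying Lemma~\ref{lem:identity} with the opposite signs. A label that has been hit is now an asset, and the decision to be made is when to release it.

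\subsection{The release time}
Recall~\eqref{eq:min-def}, and put $\gamma(s)=\beta(s)-s$. Since $1-u_0=\beta u_0'$,
\[
 \frac d{ds}\bigl(s-(c+s)u_0(s)\bigr)=u_0'(s)\bigl(\gamma(s)-c\bigr).
\]
The function $\gamma$ is strictly decreasing, with $\gamma(0)=1/2$ and $\gamma(s)\le\frac12-\frac32s$. The maximum defining $\Gamma(c)$ is therefore attained at $\sigma(c)=\gamma^{-1}(c)$ for $0\le c\le1/2$, and at $\sigma(c)=0$ for $c\ge1/2$. We have
\begin{equation}\label{eq:sigma}
 \sigma(c)\le\tfrac23\bigl(\tfrac12-c\bigr)^+\le\tfrac13,\qquad
 \Gamma'(c)=-u_0(\sigma(c)),\qquad \Gamma(c)=0\quad(c\ge\tfrac12).
\end{equation}
Define
\[
 u(T)=u_0(T)-2\int_0^Te^{-2(T-t)}\,\Gamma(1-t)\,dt.
\]
Then $u=u_0$ on $[0,1/2]$, the number $u(1)$ is the constant in Theorem~\ref{thm:min}, and
\begin{equation}\label{eq:u-ode}
 u'(T)=2\bigl(1+T-\Gamma(1-T)-u(T)\bigr).
\end{equation}
Differentiating the convolution in the other way gives
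\[
 u'(T)=1+e^{-2T}-2\int_0^Te^{-2(T-t)}u_0(\sigma(1-t))\,dt.
\]
By~\eqref{eq:sigma} and $u_0(s)\le2s$, it follows that
\begin{equation}\label{eq:u-lower}
 u'(T)\ge1-\tfrac43\bigl(T-\tfrac12\bigr)^2\ge\tfrac32-T\qquad(\tfrac12\le T\le1).
\end{equation}
In particular, $u'>0$ on $[0,1]$.

\subsection{The sign conditions}
Write $c=\ell-T$ and $\sigma=\sigma(c)$. For $T>0$, the conditions $\ell>\beta(T)$ and $T>\sigma$ are equivalent. They define the \emph{holding region}. Take
\[
 U_0=0,\qquad U_2=u(T),\qquad
 U_1=\begin{cases}(T-\Gamma(c))/\ell,&T>\sigma,\\u(T),&T\le\sigma.\end{cases}
\]
The two expressions for $U_1$ agree at $T=\sigma$. The standing assumptions of Lemma~\ref{lem:identity} hold, and $V=u$.

\begin{lemma}\label{lem:min-signs}
All $H_r$ and $Z_r$ are nonpositive. Moreover $H_0=0$, $H_1=0$ in the holding region, $|H_1|\le1/\ell$ elsewhere, and $H_2=O(1-\ell)$ for $\ell\ge1/2$.
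\end{lemma}
\begin{proof}
Clearly $H_0=0$, $Z_0=-u'<0$ and $Z_2=0$. In the holding region, $\ell U_1$ has derivative $1$ at fixed $c$, so $H_1=0$. Outside it, $T\le1/3$, $D_1=0$, and
\[
 H_1=u_0'(T)-\frac{1-u_0(T)}\ell=u_0'(T)\Bigl(1-\frac{\beta(T)}\ell\Bigr)\in[-1/\ell,0].
\]

Next consider $H_2$. In the holding region, $\ell U_1=(T-\sigma)+(c+\sigma)u_0(\sigma)$. Thus $U_1$ is a convex combination of $1$ and $u_0(\sigma)\le2/3$, and
\[
 \partial_\ell U_1=\frac{u_0(\sigma)-U_1}\ell\in[-1/\ell,0].
\]
So $D_1(\ell,T)\ge D_1(1,T)$. By~\eqref{eq:u-ode}, $2(1+D_1(1,T))=u'(T)>0$. Hence
\[
 H_2=2\bigl(1+D_1(1,T)\bigr)-\frac2\ell\bigl(1+D_1(\ell,T)\bigr)\le0,
\]
and the bound on $\partial_\ell U_1$ gives $H_2=O(1-\ell)$ for $\ell\ge1/2$.

It remains to bound $Z_1$ in the holding region, where $Z_1=(1-u_0(\sigma))/\ell-u'(T)$. We must show that
\begin{equation}\label{eq:min-key}
 (c+T)u'(T)\ge1-u_0(\sigma)\qquad(\sigma\le T\le1-c).
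\end{equation}
The function $s\mapsto(c+s)u_0'(s)$ has derivative $1+e^{-2s}(1-2(c+s))$, which is nonnegative while $c+s\le1$. At $s=\sigma$ its value is at least $\beta(\sigma)u_0'(\sigma)=1-u_0(\sigma)$, because $\gamma(\sigma)\le c$. This proves~\eqref{eq:min-key} for $T\le1/2$.

If $T\ge1/2$, then $c\le1/2$ and $c=\gamma(\sigma)$. By~\eqref{eq:u-lower},
\[
 (c+T)u'(T)\ge(c+T)\bigl(\tfrac32-T\bigr)=c+\tfrac12+\bigl(T-\tfrac12\bigr)(1-T-c)\ge c+\tfrac12.
\]
Finally,
\[
 c+\frac12-\bigl(1-u_0(\sigma)\bigr)=\frac{1-e^{-4\sigma}-2\sigma}{2(1+e^{-2\sigma})}\ge0,
\]
since the numerator is concave in $\sigma$ and nonnegative at $0$ and at $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
By Lemmas~\ref{lem:identity} and~\ref{lem:min-signs}, $B_K^-\ge u(1)$ for every $K$. Lemma~\ref{lem:transfer} gives $P^-_{2,n}\ge u(1)-O(\eps_n)$.

Run the holding strategy in the $N$-slot game, with $N\ge8$. An abandoned label has $r=2$, or has $r=1$ and $\ell\le\beta(T)$. Since $\beta$ is decreasing, its surplus is zero from then on. Idle labels thus contribute nothing to~\eqref{eq:identity}.

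A watched label with $r=2$ has $1-\ell\le2/N$, so such labels contribute $O(1/N)$ in total. A watched label with $r=0$ contributes nothing. A watched label with $r=1$ contributes only during the single slot in which it leaves the holding region. At the start of that slot, $\ell\ge\max\{T,\beta(T)\}\ge1/4$, so the contribution is $O(1/N)$. At most $S$ labels are hit. Hence $\E S=u(1)+O(1/N)$, and Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section{Further questions}\label{sec:questions}
\subsection{Larger multiplicities: is it ever useful to return to a label?}
For $m=1$ and $m=2$, the limits are attained without resuming an abandoned label.
\begin{question}
Are $\Lambda_m^+$ and $\Lambda_m^-$ attained by strategies without returns for every $m$?
\end{question}
Lemma~\ref{lem:identity} holds for all $m$, and the values of the game without returns are natural candidates for the $U_r$. The missing step is the monotonicity of the surpluses in $T$. Our proofs of~\eqref{eq:key} and~\eqref{eq:min-key} use explicit formulas, and we have not found an argument that covers all multiplicities.

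\subsection{Finite decks: is the error of order $1/n$?}
For $5\le n\le10$, the values tabulated in~\cite{DGS} give $n(P^+_{2,n}-\Lambda_2^+)$ between $0.26$ and $0.29$.
\begin{question}
Does $n(P^+_{2,n}-\Lambda_2^+)$ converge to a positive constant? For large $n$, is there an exactly optimal strategy that repeats every incorrect guess?
\end{question}
Theorem~\ref{thm:rigid} allows $o(n)$ exceptional rounds, so the second question needs information that the limiting game does not supply.

\appendix
\section{The constant $\Lambda_2^+$}\label{app:numerics}
Quadrature of~\eqref{eq:explicit} gives the following rounded values.
\[
\begin{array}{c|ccccccc}
 T&0.1&0.2&0.3&0.4&0.5&0.6&0.7\\\hline
 v(T)&0.210&0.440&0.688&0.955&1.237&1.534&1.849\\
 \theta(T)&0.525&0.552&0.579&0.608&0.639&0.671&0.702
\end{array}
\]
The equation $\theta(T)=T$ has its root near $0.703$. The first label is therefore kept exactly when its first copy appears after roughly $29.7\%$ of the deck.

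We now prove $\Lambda_2^+<3$ without quadrature. Put $\varphi(s)=(\frac12+\frac3{10}s)v_0(s)-\psi(s)$. Then $\varphi(0)=\varphi'(0)=0$, and
\[
 \varphi''(s)=e^s\cos s\,\Bigl[\bigl(1+\tfrac35s\bigr)(1-\tan s)-\tfrac45\Bigr].
\]
The bracket is decreasing, so $\varphi$ is first convex and then concave. Since $\varphi(5/7)=0.005\ldots>0$, we have $\varphi\ge0$ on $[0,5/7]$. The inequality $\theta\le\psi/v_0$ from the proof of Lemma~\ref{lem:theta} now gives
\[
 \theta(s)-s\le x(s):=\tfrac12-\tfrac7{10}s\qquad(0<s\le5/7).
\]
In particular, $\theta(s)\le s$ for $s\ge5/7$.

Since $\psi^{(4)}=-4\psi$, Taylor's theorem gives $\psi(z)\le z+z^2+z^3/3$ on $[0,1]$. Integrating $(e^s\cos s)''=-2\psi(s)$ twice then gives $e^s\cos s\ge1+s-s^3/2$ on $[0,5/7]$. As $(I-sv)'=1-sv'\le1-2se^s\cos s$, we obtain
\[
 v(s)\bigl(\theta(s)-s\bigr)=I(s)-sv(s)\le y(s):=s-s^2-\tfrac23s^3+\tfrac14s^5
\]
on that interval, where also $y\ge0$. By~\eqref{eq:explicit},
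\[
 \Lambda_2^+\le v_0(1)+2\int_0^{5/7}y(s)\Bigl(1+x(s)+\frac{x(s)^2}3\Bigr)\,ds.
\]
The integrand is a polynomial, and its integral is $0.1214\ldots$. Since $v_0(1)=2.7560\ldots$, we conclude that $\Lambda_2^+<2.7561+0.2430<3$.

\end{document}
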